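\documentclass{amsart}
\usepackage{amssymb,enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\GF}{\Gamma_{\mathcal F}(\mu,\nu)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\thk}{th}
\DeclareMathOperator{\cpc}{cap}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Law}{Law}

\begin{document}

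\title{Localisation for constrained transports without locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu,\nu$ be probability measures ordered by a lattice cone $\cF$. The irreducible convex paving, together with the description of polar sets conjectured by Ob\l\'oj and Siorpaes, is known when all $\cF$-transports between $\mu$ and $\nu$ move mass within finite-dimensional sets. We treat the general case.

We construct Borel pavings by convex sets that meet face to face, carry every $\cF$-transport and have the smallest possible closures. Such pavings are the only obstruction: any coupling of $\mu$ and $\nu$, restricted to a suitable paving, is absolutely continuous with respect to an $\cF$-transport. We then identify all Borel sets on which the conjecture of Ob\l\'oj and Siorpaes holds. They are the countable unions of sets on which a weak Harnack inequality is satisfied.

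The paving cannot always be chosen independently of the coupling. For martingale transports between Gaussian measures on a Banach space, a single set describes the polar sets if and only if the relative difference of the covariances has closed range.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two measures in convex order on $\mathbb R^n$ determine a partition into relatively open convex sets, the irreducible components. No martingale transport takes mass out of the closure of a component. Inside a component, martingale transports have the same null sets as unconstrained ones.

Ciosmak \cite{C1} extended both facts to transports constrained by an arbitrary lattice cone of functions, provided that all these transports are \emph{local}: the mass sent from a point has to stay in a finite-dimensional set. This excludes already the addition of an independent infinite-dimensional Gaussian vector. The non-local case is discussed in \cite[Section 15]{C1}, where the method is shown to break down.

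In this paper we remove the assumption of locality. The existence of a convex paving with minimal closures holds in full generality, and pavings still account for all polar sets. What may fail is the existence of a finest paving. We give a necessary and sufficient condition for a paving to be the finest one, and we decide for all Gaussian marginals whether a single set describes the polar sets.

\subsection{General setting}

\begin{assumption}\label{as:main}
Let $\Omega$ be a standard Borel space and let $p\colon\Omega\to[1,\infty)$ be Borel. Let $\cG$ be a convex cone of Borel functions that contains all constants, and on which the norm $\norm g=\sup|g|/p$ is finite and separable. Let $\cF$ be the cone of finite maxima of functions in $\cG$. Let $\mu,\nu$ be probability measures on $\Omega$ that integrate $p$ and satisfy $\int f\,d\mu\le\int f\,d\nu$ for all $f\in\cF$.
\end{assumption}

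This covers the separable setting of \cite{C1}, with the weight $\xi(p)$ of \cite[Remark 6.3]{C1} in the role of $p$. We need neither continuity nor properness. We fix any Polish topology that generates the Borel structure of $\Omega$.

Let $\Gamma(\mu,\nu)$ be the set of couplings of $\mu$ and $\nu$. A coupling $\pi$ is an \emph{$\cF$-transport}, $\pi\in\GF$, if
\begin{equation}\label{eq:transport}
\int_{A\times\Omega}g(y)\,d\pi(x,y)\ge\int_Ag\,d\mu\quad\text{for all }g\in\cG\text{ and all Borel }A\subset\Omega.
\end{equation}
The same inequality then holds for all functions in $\cF$. If $\cG$ is a separating linear space of continuous affine functions on a separable Banach space, and $p=1+\norm\cdot$, these are the martingale transports. A \emph{disintegration} of $\pi$ is a kernel $(\lambda_x)$ with $\pi(dx,dy)=\mu(dx)\lambda_x(dy)$. We choose it so that each $\lambda_x$ integrates $p$.

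A Borel set $U\subset\Omega\times\Omega$ is \emph{polar} if $\pi(U)=0$ for all $\pi\in\GF$. A set is \emph{trivial} if it is contained in $(N_1\times\Omega)\cup(\Omega\times N_2)$ with $\mu(N_1)=\nu(N_2)=0$. Ob\l\'oj and Siorpaes \cite[Conjecture 1.3]{OS} conjectured that polar sets lying inside the components are trivial.

Let $\cA$ be the norm closure of $\cG-\cG$. We equip $\cA^*$ with the weak* topology and let $\Phi\colon\Omega\to\cA^*$, $\Phi(x)(a)=a(x)$, be the Gelfand transform. For a probability measure $\eta$ that integrates $p$, let $b(\eta)\in\cA^*$ be the functional $a\mapsto\int a\,d\eta$, and put
\begin{align*}
\Theta(\eta)&=\{b(\eta')\mid \eta'\text{ is a probability measure, }\eta'\le C\eta\text{ for some }C\},\\
K(\eta)&=\{z\in\cA^*\mid z(1)=1,\ z(a)\le0\text{ whenever }a\le0\ \eta\text{-almost everywhere}\}.
\end{align*}
Thus $K(\eta)$ is the smallest closed convex set that carries $\Phi_\#\eta$. A transport is local if $K(\lambda_x)$ is finite-dimensional for almost every $x$.

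\subsection{Earlier work}

On the line, the components and the polar sets were described by Beiglb\"ock and Juillet \cite{BJ} and by Beiglb\"ock, Nutz and Touzi \cite{BNT}. Pavings in $\mathbb R^n$ are due to Ghoussoub, Kim and Lim \cite{GKL}, De March and Touzi \cite{DMT}, and Ob\l\'oj and Siorpaes \cite{OS}. The polar sets in $\mathbb R^n$ were studied in \cite{DMT,DM}. Irreducibility, or the existence of a martingale transport that dominates $\mu\otimes\nu$, has since become a standard hypothesis, see e.g.\ \cite{BBST,ST,BHP,MW}. All these works are finite-dimensional.

The results closest to ours are \cite[Theorems 1.5 and 1.6]{C1}, which assume locality. The companion paper \cite{C2} approaches non-local problems through finite-dimensional approximations. In Example \ref{ex:bridge} every finite-dimensional projection has only trivial polar sets, and yet $\mu\otimes\nu$ is carried by a polar set.

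\subsection{Pavings and irreducible components}

\begin{definition}\label{def:paving}
Let $x\mapsto g_x\in\cG$ be a Borel map with finitely many values, and let $F\subset\cA$ be a finite set that contains these values. The associated \emph{tangent function} and its \emph{cost} are
\[
\theta(x,z)=\max_{a\in F}z(a)-z(g_x),\qquad
[\theta]=\int\max_{a\in F}a\,d\nu-\int g_x(x)\,d\mu(x),
\]
where $x\in\Omega$ and $z\in\cA^*$. A \emph{paving} is a family of sets
\[
J(x)=\Big\{z\in\cA^*\mid z(1)=1,\ \sum_{n=1}^\infty\theta_n(x,z)<\infty\Big\},\qquad x\in\Omega,
\]
where $\theta_n$ are tangent functions with $\sum_n[\theta_n]<\infty$.
\end{definition}

For $y\in\Omega$ we write $\theta(x,y)=\theta(x,\Phi(y))$. We also write $J$ for the Borel set $\{(x,y)\mid\Phi(y)\in J(x)\}$. Recall that two distinct points of a convex set lie in the same \emph{Gleason part} if the segment that joins them extends in both directions within the set. The parts are convex and partition the set, see \cite{Bear}.

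\begin{theorem}\label{thm:paving}
There is an $\cF$-transport with a disintegration $\hat\lambda$ such that, for a disintegration $\lambda$ of any $\cF$-transport,
\[
K(\lambda_x)\subset K(x):=K(\hat\lambda_x)\quad\text{for }\mu\text{-almost every }x.
\]
Let $\gamma\in\Gamma(\mu,\nu)$. Then there are a paving $J$ and a Borel set $B$ with $\mu(B)=1$ such that $b(\hat\lambda_x)\in J(x)$ for $x\in B$ and, if $I(x)$ denotes the Gleason part of $b(\hat\lambda_x)$ in $J(x)$, the following hold.
\begin{enumerate}
\item For $x,x'\in B$ the set $J(x)\cap J(x')$ is a face of both $J(x)$ and $J(x')$. The convex sets $I(x)$ and $I(x')$ are equal or disjoint.
\item Every $\cF$-transport between $\mu$ and $\nu$ is carried by $J$.
\item For $x\in B$ we have $\cl I(x)=\cl J(x)=K(x)$.
\item The restriction of $\gamma$ to $J$ is absolutely continuous with respect to some $\cF$-transport between $\mu$ and $\nu$.
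\end{enumerate}
\end{theorem}

We call the sets $I(x)$ the \emph{components}. By (iii), their closures depend only on $\mu$, $\nu$ and $\cG$. If $\cG$ is a linear space, then $b(\hat\lambda_x)=\Phi(x)$ almost everywhere, so that almost every point lies in its component. If $K(x)$ is finite-dimensional, then $I(x)$ is its relative interior, and we recover the partition of \cite{C1}.

\subsection{Polar sets}

\begin{theorem}\label{thm:polar}
Let $U\subset\Omega\times\Omega$ be Borel.
\begin{enumerate}
\item The set $U$ is polar if and only if for every $\gamma\in\Gamma(\mu,\nu)$ there is a paving $J$ with $\gamma(U\cap J)=0$.
\item If $U$ is a countable union of closed sets, then it is polar if and only if $U\cap J$ is trivial for some paving $J$.
\item Let $\lambda$ be a disintegration of an $\cF$-transport. If the sections of $U$ satisfy $\Phi(U_x)\subset\Theta(\lambda_x)$ for $\mu$-almost every $x$, then $U$ is polar if and only if it is trivial.
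\end{enumerate}
\end{theorem}

Parts (i) and (ii) place no restriction on the position of $U$, so they include the boundaries of the components. In the local case $I(x)\subset\Theta(\hat\lambda_x)$, so (iii) contains \cite[Theorem 1.6]{C1}. A refinement, Corollary \ref{cor:conj}, proves the first conjecture of \cite[Remark 14.10]{C1} for linear $\cG$.

\subsection{Harnack inequality}

The next theorem identifies the property for which locality was a sufficient condition. The \emph{thickness} of a set $D\subset\Omega\times\Omega$, in the terminology of \cite{VZP}, is
\[
\thk(D)=\inf\{\mu(A)+\nu(B)\mid D\subset(A\times\Omega)\cup(\Omega\times B),\ A,B\text{ Borel}\}.
\]

\begin{definition}
A Borel set $H\subset\Omega\times\Omega$ is a \emph{Harnack set} if there is $C<\infty$ such that
\begin{equation}\label{eq:harnack}
\thk\big(H\cap\{\theta>1\}\big)\le C[\theta]\quad\text{for every tangent function }\theta.
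\end{equation}
\end{definition}

For martingale transports this means that a convex function with nearly equal integrals against $\mu$ and $\nu$ is close, at $y$, to its tangent at $x$. This is required for all $(x,y)\in H$ apart from a small set of points $x$ and a small set of points $y$.

\begin{theorem}\label{thm:harnack}
For a Borel set $S\subset\Omega\times\Omega$ the following are equivalent:
\begin{enumerate}
\item every polar subset of $S$ is trivial;
\item $S\setminus J$ is trivial for every paving $J$;
\item $S$ is a countable union of Harnack sets;
\item $S$ is a countable union of Borel sets $H_k$ for which there are $C_k<\infty$ with
\[
\sup_{\gamma\in\Gamma(\mu,\nu)}\gamma(U)\le C_k\sup_{\pi\in\GF}\pi(U)\quad\text{for all Borel }U\subset H_k.
\]
\end{enumerate}
\end{theorem}

In particular, a paving is the finest one, up to trivial sets, precisely when it is a countable union of Harnack sets. Let us say that a Borel set $S$ \emph{describes the polar sets} if a Borel set $U$ is polar exactly when $U\cap S$ is trivial. By the theorem, such a set exists if and only if some countable union of Harnack sets carries all $\cF$-transports. To our knowledge Theorem \ref{thm:harnack} is new also for martingale transports in $\mathbb R^n$.

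\subsection{Gaussian measures}

Let $\mu,\nu$ be centred Gaussian measures on a separable Banach space $\Omega$. They are in convex order if and only if $\int\ell^2\,d\mu\le\int\ell^2\,d\nu$ for all $\ell\in\Omega^*$. In this case let $\cH$ be the closure of $\Omega^*$ in $L^2(\nu)$, and define a self-adjoint operator $0\le T\le\mathrm{Id}$ on $\cH$ by
\[
\langle T\ell,\ell\rangle=\int\ell^2\,d\nu-\int\ell^2\,d\mu,\qquad\ell\in\Omega^*.
\]

\begin{theorem}\label{thm:gauss}
Consider martingale transports between $\mu$ and $\nu$.
\begin{enumerate}
\item Let $\gamma\in\Gamma(\mu,\nu)$ be Gaussian, and let $C\in[0,\infty]$ be the infimum of the constants for which
\[
\int\ell(y-x)^2\,d\gamma\le C\langle T\ell,\ell\rangle\quad\text{for all }\ell\in\Omega^*.
\]
If $C<\infty$, then $\gamma\le(1+C)\pi$ for some martingale transport $\pi$. If $C=\infty$, then $\gamma$ is carried by a polar set.
\item If $T$ has closed range, then a single Borel set describes the polar sets. If $T$ is invertible, then all polar sets are trivial.
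\item If the range of $T$ is not closed, then every Borel set that carries all martingale transports contains a non-trivial polar set. In particular, no Borel set describes the polar sets, and there is no finest paving.
\end{enumerate}
\end{theorem}

Two Wiener measures with different variances fall under (ii). The Ornstein--Uhlenbeck bridge and the Brownian bridge fall under (iii). Thus the dependence of $J$ on $\gamma$ in Theorem \ref{thm:paving} cannot be removed, whichever Borel sets one admits as pavings.

\subsection{Methods of proofs}

Tangent functions, and the use of their domains to describe polar sets, come from De March and Touzi \cite{DMT}. Sequences of convex functions with vanishing cost come from Ob\l\'oj and Siorpaes \cite{OS}, and a face-to-face property in $\mathbb R^n$ appears in \cite{DM}. The proofs in \cite{DMT} and \cite{C1} rely on compactness properties of convex functions on finite-dimensional sets. We never take a limit of convex functions. We only add up series of non-negative tangent functions, and we use compactness of the set of couplings instead. The minimax argument in Proposition \ref{pro:lebesgue} is the one behind Rainwater's lemma on representing measures of uniform algebras \cite{Rai}.

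The main step in Theorem \ref{thm:harnack} is to build one non-trivial polar set out of many small failures of \eqref{eq:harnack}. The set must still carry a measure with non-singular marginals. For this we introduce a Hilbertian capacity whose null sets are the subsets of countable unions of Harnack sets. We show that a tangent function of arbitrarily small cost can exceed one on a subset of almost full capacity, and we insert this fact into the proof of Choquet's capacitability theorem. The statement is modelled on the covering theorems of Debs and Saint Raymond \cite{DSR} and of Solecki \cite{Sol}, and on Nikishin's weak-type theorem \cite{Nik}, but we do not use these results.

\section{Preliminaries}

A \emph{simple cost} is a function $c(x,y)=\sum_{i=1}^m\mathbf 1_{A_i}(x)c_i(y)$, where $(A_i)$ is a finite Borel partition of $\Omega$ and the functions $c_i$ are Borel and $\nu$-integrable. Tangent functions and indicators of finite unions of Borel rectangles are simple costs.

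The set $\Gamma(\mu,\nu)$ is convex, and it is compact and metrisable in the weak topology. For a simple cost $c$ the map $\gamma\mapsto\int c\,d\gamma$ is continuous on it. Indeed, the marginals are fixed, so approximating $c_i$ in $L^1(\nu)$ and then $\mathbf 1_{A_i}$ in $L^1(\mu)$ by bounded continuous functions approximates this map uniformly. It follows that $\GF$ is compact. It is also stable under countable convex combinations.

Any closed set $U\subset\Omega\times\Omega$ is the intersection of a decreasing sequence $(W_n)$ of finite unions of Borel rectangles. For any such sequence,
\begin{equation}\label{eq:dini}
\lim_{n\to\infty}\max_{\pi\in\GF}\pi(W_n)=\sup_{\pi\in\GF}\pi(U).
\end{equation}
Indeed, a cluster point of the maximisers gives each $W_n$, and hence $U$, a mass at least equal to the limit.

We shall use two classical theorems. The first is the minimax theorem \cite{Fan}: if $P$ is a compact convex set, $Q$ is a convex set, and $L\colon P\times Q\to\mathbb R$ is affine in each variable and continuous in the first, then $\inf_Q\max_PL=\max_P\inf_QL$. The second is due to Kellerer \cite[Propositions 3.3 and 3.5]{Kel}.

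\begin{theorem}\label{thm:kellerer}
For every Borel set $D\subset\Omega\times\Omega$ we have $\thk(D)=\sup\{\gamma(D)\mid\gamma\in\Gamma(\mu,\nu)\}$. This number vanishes if and only if $D$ is trivial.
\end{theorem}

Tangent functions are non-negative, and convex in the second variable. By \eqref{eq:transport},
\begin{equation}\label{eq:cost}
\int\theta\,d\pi\le[\theta]\quad\text{for all }\pi\in\GF.
\end{equation}
The ordering of $\mu$ and $\nu$ gives $[\theta]\ge0$. The sum of the tangent functions given by $(g_x,F)$ and $(g'_x,F')$ is the tangent function given by $(g_x+g'_x,F+F')$. Thus tangent functions form a convex cone, on which the cost is additive and positively homogeneous. Adding countably many series with sufficiently small positive weights, we see that \emph{any countable family of pavings has a common refinement}, that is, a paving contained in each of them.

\section{Duality}

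The following lemma is a version of the duality for continuous costs, cf.\ \cite{BHLP,Zaev}. We include a proof, as we need dual variables with finitely many values.

\begin{lemma}\label{lem:duality}
The set $\GF$ is non-empty. For any simple cost $c$,
\[
\max_{\pi\in\GF}\int c\,d\pi=\inf\Big\{\int\max_i(c_i+g_i)\,d\nu-\sum_i\int_{A_i}g_i\,d\mu\Big\}.
\]
The infimum is taken over all representations $c=\sum_i\mathbf 1_{A_i}c_i$ as a simple cost and all $g_i\in\cG$.
\end{lemma}

\begin{proof}
Let $d$ be the infimum. It is finite, since $\max_ig_i\in\cF$ and hence $\int\max_ig_i\,d\nu\ge\sum_i\int_{A_i}g_i\,d\mu$. By \eqref{eq:transport}, $\int c\,d\pi\le d$ for every $\pi\in\GF$.

Fix a representation of $c$. Let $P$ be the weakly* compact set of tuples $(u_i)$ of non-negative elements of $L^\infty(\nu)$ with $\sum_iu_i=1$. For $u\in P$ and $g_i\in\cG$ put
\[
L(u,g)=\sum_i\int(c_i+g_i)u_i\,d\nu-\sum_i\int_{A_i}g_i\,d\mu.
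\]
Then $\max_PL(\cdot,g)\ge d$ for every $g$. By the minimax theorem there is $u\in P$ with $L(u,g)\ge d$ for every $g$. As $\cG$ is a cone, this means that
\[
\sum_i\int c_iu_i\,d\nu\ge d,\qquad\int gu_i\,d\nu\ge\int_{A_i}g\,d\mu\quad\text{for all }g\in\cG\text{ and all }i.
\]
Taking $g=\pm1$ we get $\int u_i\,d\nu=\mu(A_i)$. Therefore
\[
\gamma=\sum_{\mu(A_i)>0}\mu(A_i)^{-1}\,\mu|_{A_i}\otimes u_i\nu
\]
is a coupling with $\int c\,d\gamma\ge d$, and it satisfies \eqref{eq:transport} whenever $A$ is a union of the sets $A_i$.

Apply this to a refining sequence of partitions that generates the Borel $\sigma$-algebra. A cluster point $\pi$ of the resulting couplings has $\int c\,d\pi\ge d$. It satisfies \eqref{eq:transport} on a generating algebra, and so on all Borel sets.
\end{proof}

\begin{corollary}\label{cor:dominate}
Let $c\ge0$ be a simple cost and let $M>\max_{\pi\in\GF}\int c\,d\pi$.
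\begin{enumerate}
\item There are a tangent function $\theta$ and a Borel function $v\ge0$ such that $c(x,y)\le\theta(x,y)+v(y)$ for all $x,y\in\Omega$, and $[\theta]+\int v\,d\nu<M$.
\item If $c(x,y)=a_x(y)_+$, where $x\mapsto a_x\in\cA$ is Borel and takes finitely many values, then there is a tangent function $\theta$ such that $[\theta]<M$ and $\theta(x,z)\ge z(a_x)$ for all $x\in\Omega$ and $z\in\cA^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $A_i$ and $g_i$ for which the expression in Lemma \ref{lem:duality} is less than $M$, and put $g_x=g_i$ for $x\in A_i$. For (i), let $F=\{g_i\}_i$ and $v=\max_i(c_i+g_i)-\max_ig_i$. For (ii), refine the partition so that $a_x=a_i$ on $A_i$, and let $F=\{g_i,g_i+a_i\}_i$.
\end{proof}

\section{Irreducible components}

\subsection{Geometry of pavings}

\begin{proposition}\label{pro:faces}
Let $J$ be a paving.
\begin{enumerate}
\item For all $x,x'\in\Omega$ the set $J(x)$ is convex and $J(x)\cap J(x')$ is a, possibly empty, face of it. A point of $J(x)\cap J(x')$ has the same Gleason part in $J(x)$ and in $J(x')$.
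\item If $\pi\in\GF$ has a disintegration $\lambda$, then $\pi(J)=1$, and $\Theta(\lambda_x)\subset J(x)$ for $\mu$-almost every $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Convexity is clear. Let $z=tz_1+(1-t)z_2$, where $t\in(0,1)$, $z_1,z_2\in J(x)$ and $z\in J(x')$. The function $\theta_n(x,\cdot)-\theta_n(x',\cdot)$ is linear, so
\[
t\theta_n(x',z_1)+(1-t)\theta_n(x',z_2)=\theta_n(x',z)+t\theta_n(x,z_1)+(1-t)\theta_n(x,z_2)-\theta_n(x,z).
\]
The right-hand side is summable. Hence $z_1,z_2\in J(x')$, and the intersection is a face of $J(x)$. By symmetry it is also a face of $J(x')$. The Gleason part of a point of a face is the same in the face and in the whole set. This proves (i).

By \eqref{eq:cost}, $\sum_n\int\theta_n(x,y)\,d\lambda_x(y)<\infty$ for $\mu$-almost every $x$. Thus $\pi(J)=1$. If $\eta\le C\lambda_x$ is a probability measure, then Jensen's inequality gives
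\begin{equation}\label{eq:jensen}
\theta_n(x,b(\eta))\le C\int\theta_n(x,y)\,d\lambda_x(y).
\end{equation}
Hence $b(\eta)\in J(x)$ for every $x$ as above.
\end{proof}

\subsection{Pavings with minimal closures}

\begin{proposition}\label{pro:closure}
There are an $\cF$-transport with a disintegration $\hat\lambda$ and a paving $J$ such that $J(x)\subset K(\hat\lambda_x)$ for $\mu$-almost every $x$. Moreover, $K(\lambda_x)\subset K(\hat\lambda_x)$ almost everywhere for a disintegration $\lambda$ of any $\cF$-transport.
\end{proposition}

\begin{proof}
As in the construction of maximal disintegrations in \cite{C1}, let $(\pi_k)_{k\ge1}$ be dense in $\GF$, and let $\hat\lambda$ be a disintegration of $\sum_k2^{-k}\pi_k$. The sets
\[
N(x)=\Big\{a\in\cA\mid\norm a\le1,\ \int a_+\,d\hat\lambda_x=0\Big\}
\]
are non-empty and closed in the separable Banach space $\cA$. The integral is Borel in $x$ and continuous in $a$, so $N$ has a Borel graph. By the Castaing representation theorem \cite[Theorem III.30]{CV}, there are countably many Borel maps from $\Omega$ to the unit ball of $\cA$ whose values form a dense subset of $N(x)$ for $\mu$-almost every $x$. For such $x$, a functional $z$ with $z(1)=1$ lies in $K(\hat\lambda_x)$ if and only if it is non-positive on these values.

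Let $x\mapsto a_x$ be one of the maps. Choose Borel maps $x\mapsto a^n_x$, each with finitely many values in the unit ball, that converge to it pointwise. For every coupling $\gamma$ and every $R>0$,
\[
\int|a^n_x(y)-a_x(y)|\,d\gamma\le R\int\norm{a_x^n-a_x}\,d\mu+2\int_{\{p>R\}}p\,d\nu.
\]
Hence $\int a^n_x(y)_+\,d\gamma$ converges to $\int a_x(y)_+\,d\gamma$ uniformly in $\gamma$. The limit is thus continuous in $\gamma$. It vanishes at every $\pi_k$, and so on all of $\GF$. As this holds for each of our countably many maps, $K(\lambda_x)\subset K(\hat\lambda_x)$ almost everywhere.

It also follows that $\max_\pi\int a^n_x(y)_+\,d\pi\to0$. After passing to a subsequence, Corollary \ref{cor:dominate}(ii) gives tangent functions with $[\theta_n]\le2^{-n}$ and $\theta_n(x,z)\ge z(a^n_x)$. If $\sum_n\theta_n(x,z)<\infty$, then $z(a_x)=\lim_nz(a^n_x)\le0$. A common refinement of the pavings obtained from all the maps is as required.
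\end{proof}

\subsection{Pavings adapted to a coupling}

\begin{proposition}\label{pro:lebesgue}
For any $\gamma\in\Gamma(\mu,\nu)$ there are a paving $J$ and $\pi^*\in\GF$ such that $\gamma|_J\ll\pi^*$.
\end{proposition}

\begin{proof}
For $\pi\in\GF$ consider the mass of the part of $\gamma$ that is absolutely continuous with respect to $\pi$. It attains its maximum at a countable convex combination $\pi^*$ of a maximising sequence. Let $\sigma$ be the part of $\gamma$ that is singular with respect to $\pi^*$. Then $\sigma$ is singular with respect to every $\pi\in\GF$, since otherwise $(\pi+\pi^*)/2$ would give a larger mass.

Let $Q$ be the convex set of simple costs with values in $[0,1]$. Finite unions of rectangles approximate any Borel set in $(\pi+\sigma)$-measure. Hence, by the minimax theorem,
\[
\inf_{c\in Q}\max_{\pi}\Big(\int c\,d\pi+\int(1-c)\,d\sigma\Big)=\max_{\pi}\inf_{c\in Q}\Big(\int c\,d\pi+\int(1-c)\,d\sigma\Big)=0.
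\]
By Corollary \ref{cor:dominate}(i) there are $c_n\in Q$, tangent functions $\theta_n$ and functions $v_n\ge0$ with
\[
c_n(x,y)\le\theta_n(x,y)+v_n(y),\qquad[\theta_n]+\int v_n\,d\nu+\int(1-c_n)\,d\sigma\le2^{-n}.
\]
The second marginal of $\sigma$ is at most $\nu$. Therefore $c_n(x,y)\to1$ and $v_n(y)\to0$ for $\sigma$-almost every $(x,y)$. At such points $\sum_n\theta_n(x,y)=\infty$. So the paving $J$ defined by $(\theta_n)$ satisfies $\sigma(J)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:paving}]
Take $\hat\lambda$ from Proposition \ref{pro:closure}, and let $J$ be a common refinement of the pavings of Propositions \ref{pro:closure} and \ref{pro:lebesgue}. Let $B$ be a Borel set of full measure on which $\Theta(\hat\lambda_x)\subset J(x)\subset K(x)$. Then (i) and (ii) follow from Proposition \ref{pro:faces}, and (iv) from Proposition \ref{pro:lebesgue}.

For (iii), fix $x\in B$. Let $\Theta^\circ$ be the convex set of the points $b(\eta)$, where $\eta$ is a probability measure with $C^{-1}\hat\lambda_x\le\eta\le C\hat\lambda_x$ for some $C$. The segment from $b(\hat\lambda_x)$ to such a point extends in both directions within $\Theta(\hat\lambda_x)$. Thus $\Theta^\circ\subset I(x)$. For $a\in\cA$ the supremum of $z(a)$ over $\Theta^\circ$ equals the essential supremum of $a$ with respect to $\hat\lambda_x$, and this bounds $z(a)$ on $K(x)$. By the Hahn--Banach theorem, $\Theta^\circ$ is dense in $K(x)$.
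\end{proof}

\begin{remark}\label{rem:local}
If $K(x)$ is finite-dimensional, then its dense convex subset $\Theta^\circ$ contains its relative interior. Gleason parts are then relatively open. Hence $\Theta^\circ=I(x)$ is the relative interior of $K(x)$, which is the irreducible component of \cite{C1}.
\end{remark}

\begin{remark}
One paving serves any countable family of couplings, as we may apply the theorem to their convex combination. If $\mu$ or $\nu$ is purely atomic, then every coupling is absolutely continuous with respect to $\mu\otimes\nu$. The paving adapted to $\mu\otimes\nu$ then describes the polar sets.
\end{remark}

\section{Polar sets}

\begin{corollary}\label{cor:conj}
Let $\lambda$ be a disintegration of an $\cF$-transport and let $U$ be a polar set. Suppose that for every Borel set $B$ with $\mu(B)=1$ we have
\[
\Phi(U_x)\subset\bigcup\{\Theta(\lambda_{x'})\mid x'\in B,\ b(\lambda_{x'})\in\Theta(\lambda_x)\}\quad\text{for }\mu\text{-almost every }x.
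\]
Then $U$ is trivial.
\end{corollary}

\begin{proof}
Let $\gamma\in\Gamma(\mu,\nu)$ and let $J$ be the paving of Proposition \ref{pro:lebesgue}. Then $\gamma(U\cap J)=0$. Let $B$ be a Borel set of full measure on which $\Theta(\lambda_x)\subset J(x)$.

Let $x,x'\in B$ satisfy $b(\lambda_{x'})\in\Theta(\lambda_x)$, and let $z\in\Theta(\lambda_{x'})$. The point $b(\lambda_{x'})$ is a proper convex combination of $z$ and another point of $\Theta(\lambda_{x'})$. It lies in the face $J(x)\cap J(x')$ of $J(x')$, so $z\in J(x)$. The hypothesis now gives $\gamma(U\setminus J)=0$. As $\gamma$ was arbitrary, Theorem \ref{thm:kellerer} shows that $U$ is trivial.
\end{proof}

Suppose that $\cG$ is linear, that all transports are local and that $\lambda$ is maximal. Then the condition $b(\lambda_{x'})\in\Theta(\lambda_x)$ holds whenever $x'$ lies in the component of $x$ and outside a fixed null set. The first conjecture of \cite[Remark 14.10]{C1} follows on taking, as the set $N$ there, the intersection of $B$ with the component.

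\begin{proof}[Proof of Theorem \ref{thm:polar}]
In (i), necessity follows from Proposition \ref{pro:lebesgue}. For sufficiency, take $\gamma\in\GF$ and recall that $\gamma(J)=1$ for every paving $J$.

In (ii), sufficiency is clear. As countably many pavings have a common refinement, it is enough to prove necessity for closed $U$. By \eqref{eq:dini} and Corollary \ref{cor:dominate}(i) there are $\theta_n$ and $v_n\ge0$ with $\theta_n(x,y)+v_n(y)\ge1$ on $U$ and $[\theta_n]+\int v_n\,d\nu\le2^{-n}$. Let $J$ be the corresponding paving. If $(x,y)\in U\cap J$, then $v_n(y)\not\to0$, and this happens only on a $\nu$-null set.

Part (iii) is the case $x'=x$ of Corollary \ref{cor:conj}.
\end{proof}

\section{Harnack inequality}

\subsection{A capacity}

Let $\cI$ be the $\sigma$-ideal of subsets of countable unions of Harnack sets. It contains all trivial sets. For an arbitrary set $D\subset\Omega\times\Omega$, let $\cK(D)$ be the set of pairs $w=(u,v)$ in the Hilbert space $L^2(\mu)\oplus L^2(\nu)$ such that
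\[
\{(x,y)\in D\mid u(x)+v(y)<1\}\in\cI.
\]
This condition does not depend on the representatives of $u$ and $v$. The set $\cK(D)$ is convex and contains $(1,0)$. It is closed, as a convergent sequence has a subsequence that converges almost everywhere. Let $w_D$ be its element of least norm, and put
\[
\cpc(D)=\norm{w_D}^2\in[0,1].
\]
Then $\cpc(D)=0$ if and only if $D\in\cI$. Testing with pairs of indicators gives $\cpc(D)\le\thk(D)$.

If $D\subset D'$, then $w_{D'}\in\cK(D)$, so $\langle w_{D'}-w_D,w_D\rangle\ge0$. Therefore
\begin{equation}\label{eq:pyth}
\norm{w_{D'}-w_D}^2\le\cpc(D')-\cpc(D).
\end{equation}
Consequently,
\begin{equation}\label{eq:up}
\cpc(D_k)\to\cpc(D)\quad\text{whenever }D_k\text{ increases to }D.
\end{equation}
Indeed, by \eqref{eq:pyth} the sequence $(w_{D_k})$ converges. Its limit lies in every $\cK(D_k)$, and hence in $\cK(D)$.

\subsection{Lemmata}

\begin{lemma}\label{lem:failure}
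If $D\notin\cI$, then for every $C<\infty$ there is a tangent function $\theta$ with $\cpc(D\cap\{\theta>1\})>C[\theta]$.
\end{lemma}

\begin{proof}
Suppose that there is no such $\theta$ for some $C$. Fix a countable algebra that generates the Borel sets of $\Omega$, and countable dense sets $\cG_0\subset\cG$ and $\cA_0\subset\cA$ with $\cG_0\subset\cA_0$. Let $\mathcal T$ be the countable family of tangent functions for which $F\subset\cA_0$, $g_x\in\cG_0$, and the level sets of $x\mapsto g_x$ lie in the algebra.

For $\theta\in\mathcal T$ let $(u,v)$ be a Borel representative of $w_{D\cap\{\theta>1\}}$, and put
\[
H_\theta=\{(x,y)\mid\theta(x,y)\le1\text{ or }u(x)\ge\tfrac12\text{ or }v(y)\ge\tfrac12\}.
\]
Then $D\setminus H_\theta\in\cI$. So the Borel set $H=\bigcap_{\theta\in\mathcal T}H_\theta$ satisfies $D\setminus H\in\cI$. By Chebyshev's inequality,
\[
\thk(H\cap\{\theta>1\})\le4\cpc(D\cap\{\theta>1\})\le4C[\theta]\quad\text{for }\theta\in\mathcal T.
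\]

Now let $\theta$ be any tangent function. Approximating the data that define $2\theta$, we find $\theta_k\in\mathcal T$ such that $[\theta_k]\to2[\theta]$ and
\[
|\theta_k(x,y)-2\theta(x,y)|\le p(y)/k
\]
for all $y$ and for all $x$ outside a set of $\mu$-measure at most $1/k$. Then
\[
\thk(H\cap\{\theta>1\})\le\thk(H\cap\{\theta_k>1\})+1/k+\nu(p>k).
\]
Letting $k\to\infty$, we see that $H$ is a Harnack set with constant $8C$. Hence $D\in\cI$, a contradiction.
\end{proof}

The set provided by Lemma \ref{lem:failure} may have very small capacity. The next lemma shows that such sets can be accumulated until they almost exhaust $D$.

\begin{lemma}\label{lem:exhaust}
For every $D\subset\Omega\times\Omega$ and $\varepsilon>0$ there is a tangent function $\theta$ with $[\theta]\le\varepsilon$ and $\cpc(D\cap\{\theta>1\})\ge\cpc(D)-\varepsilon$.
\end{lemma}

\begin{proof}
For a countable sum $\vartheta$ of tangent functions, let $[\vartheta]$ be the sum of their costs and let $\varphi(\vartheta)=\cpc(D\cap\{\vartheta>1\})$. Say that a tangent function $\theta$ \emph{improves} $\vartheta$ if
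\[
[\theta]<\varepsilon\big(\varphi(\vartheta+\theta)-\varphi(\vartheta)\big).
\]
Starting from zero, add improving functions for as long as possible, by transfinite recursion, taking sums at limit ordinals. Each step strictly increases $\varphi$, so the recursion stops at a countable ordinal. The inequality $[\vartheta]\le\varepsilon\varphi(\vartheta)$ is preserved throughout. We obtain a countable sum $\vartheta$ with $[\vartheta]\le\varepsilon$ that cannot be improved.

Let $w=(u,v)=w_{D\cap\{\vartheta>1\}}$. We claim that $w\in\cK(D)$. If not, then for some $\kappa>0$
\[
D'=\{(x,y)\in D\mid u(x)+v(y)\le1-\kappa\}\notin\cI.
\]
By Lemma \ref{lem:failure} there is a tangent function $\theta$ with $\varepsilon\kappa^2\cpc(D'\cap\{\theta>1\})>[\theta]$. Let $w'=w_{D\cap\{\vartheta+\theta>1\}}$. Then $(w'-w)/\kappa$ belongs to $\cK(D'\cap\{\theta>1\})$. By \eqref{eq:pyth},
\[
\varphi(\vartheta+\theta)-\varphi(\vartheta)\ge\norm{w'-w}^2\ge\kappa^2\cpc(D'\cap\{\theta>1\})>[\theta]/\varepsilon.
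\]
So $\theta$ improves $\vartheta$. This contradiction proves the claim.

It follows that $\varphi(\vartheta)=\cpc(D)$. By \eqref{eq:up}, a finite partial sum of $\vartheta$ has the required properties.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
The set $S\setminus J$ is polar for every paving $J$, so (i) implies (ii). By Theorem \ref{thm:kellerer}, (iv) implies (i).

\emph{Condition} (iii) \emph{implies} (iv). Let $H$ satisfy \eqref{eq:harnack} with $C\ge1$. Let $U\subset H$ be compact and let $M>\sup_\pi\pi(U)$. By \eqref{eq:dini} and Corollary \ref{cor:dominate}(i), there are $\theta$ and $v\ge0$ with $\theta(x,y)+v(y)\ge1$ on $U$ and $[\theta]+\int v\,d\nu<M$. Hence
\[
\thk(U)\le\thk(H\cap\{2\theta>1\})+\nu(v\ge\tfrac12)\le2CM.
\]
Thus $\gamma(U)\le2C\sup_\pi\pi(U)$ for every coupling $\gamma$. By inner regularity of $\gamma$, the same holds for all Borel sets $U\subset H$.

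\emph{Condition} (ii) \emph{implies} (iii). Suppose that (iii) fails. Borel subsets of Harnack sets are Harnack sets, so $S\notin\cI$. Fix $0<\delta<\cpc(S)$ and a continuous surjection $h\colon\mathbb N^{\mathbb N}\to S$. We choose inductively numbers $m_n$ and tangent functions $\theta_n$ with $[\theta_n]\le2^{-n}$ so that the sets
\[
S_n=h\big(\{\alpha\mid\alpha_i\le m_i\text{ for }i\le n\}\big),\qquad W_n=\bigcap_{j\le n}\{\theta_j>1\}
\]
satisfy $\cpc(S_n\cap W_n)>\delta$. We start from $S_0=S$ and $W_0=\Omega\times\Omega$. At each step \eqref{eq:up} provides $m_n$ with $\cpc(S_n\cap W_{n-1})>\delta$, and then Lemma \ref{lem:exhaust} provides $\theta_n$.

The Borel sets $U_n=W_n\cap\cl S_n$ decrease, and $\thk(U_n)\ge\cpc(U_n)>\delta$. By Theorem \ref{thm:kellerer} there are couplings $\gamma_n$ with $\gamma_n(U_n)>\delta$. Each $W_n$ is a finite union of rectangles. Hence $U_n$ is a decreasing intersection of such unions, and $\gamma\mapsto\gamma(U_n)$ is upper semi-continuous on $\Gamma(\mu,\nu)$. A cluster point $\gamma$ of $(\gamma_n)$ therefore satisfies $\gamma(U_n)\ge\delta$ for all $n$. So $U=\bigcap_nU_n$ is not trivial.

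We have $U\subset S$. Indeed, a point of $\bigcap_n\cl S_n$ is a limit of points $h(\alpha^n)$ with $\alpha^n_i\le m_i$ for $i\le n$, and $(\alpha^n)$ has a convergent subsequence. On the other hand, $\theta_n>1$ on $U$ for every $n$. So $U$ is disjoint from the paving defined by $(\theta_n)$, and (ii) fails.
\end{proof}

\begin{remark}
Inequality \eqref{eq:jensen} explains the terminology and the role of locality. Suppose that $H$ is Borel and that for each $(x,y)\in H$ we have $\Phi(y)=b(\eta)$ with $\eta\le C\lambda_x$. Then \eqref{eq:jensen}, \eqref{eq:cost} and Markov's inequality give \eqref{eq:harnack}. In the local case every point of a component has such a representation, by Remark \ref{rem:local}.
\end{remark}

\section{Gaussian measures}

We use the following standard facts, see \cite{Bog}. A non-negative quadratic form on $\Omega^*$ that is dominated by a Gaussian covariance is a Gaussian covariance. By the Feldman--H\'ajek theorem, a Gaussian measure is equivalent to $\nu$ if its mean is $\ell\mapsto\langle h,\ell\rangle$ for some $h\in\cH$ and its covariance is given by an invertible operator on $\cH$ that differs from the identity by a Hilbert--Schmidt operator.

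Each $\ell\in\cH$ is the limit of a sequence in $\Omega^*$ that converges in $L^2(\mu+\nu)$ and $(\mu+\nu)$-almost everywhere. We use this version of $\ell$. For every martingale transport $\pi$,
\begin{equation}\label{eq:variance}
\int(\ell(y)-\ell(x))^2\,d\pi=\langle T\ell,\ell\rangle\quad\text{for all }\ell\in\cH.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
\textbf{Step 1. Gaussian couplings.}
Let $(X,Y)$ have the Gaussian law $\gamma$. If $C=\infty$, choose $\ell_n\in\Omega^*$ such that $\ell_n(Y-X)$ has variance one and $\langle T\ell_n,\ell_n\rangle\le2^{-n}$. By \eqref{eq:variance} the set $\{\ell_n(y-x)\not\to0\}$ is polar. It carries $\gamma$, since standard normal variables converge to zero only with probability zero.

If $C=0$, then $Y=X$ and there is nothing to prove. Let $0<C<\infty$, put $t=1/C$, and consider the centred Gaussian vector
\[
X'=X-t\,\mathbb E(Y-X\mid X).
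\]
For $\ell\in\Omega^*$ write $\xi=\ell(X)$, $\zeta=\ell(Y-X)$ and $q=\langle T\ell,\ell\rangle=2\mathbb E\xi\zeta+\mathbb E\zeta^2$. Then
\[
\mathbb E\,\ell(X')^2\le\mathbb E\xi^2-2t\,\mathbb E\xi\zeta+t^2\mathbb E\zeta^2=\mathbb E\xi^2-tq+t(1+t)\mathbb E\zeta^2\le\mathbb E\xi^2+q=\int\ell^2\,d\nu.
\]
So there is an independent centred Gaussian vector $W$ such that $X'+W$ has law $\nu$. The coupling
\[
\pi=\frac{t}{1+t}\,\gamma+\frac1{1+t}\Law(X,X'+W)
\]
is a martingale transport, as $t\,\mathbb E(Y\mid X)+X'=(1+t)X$. It satisfies $\gamma\le(1+C)\pi$. This proves (i).

\textbf{Step 2. Closed range.}
Suppose that $T\ge\kappa\,\mathrm{Id}$ on $(\ker T)^\perp$, where $\kappa\in(0,1)$. Let $(\ell_j)$ be an orthonormal basis of $\ker T$. Since $T\ell_j=0$, the $\ell_j$ are independent standard normal variables under both $\mu$ and $\nu$, and
\[
e_j:=\int x\,\ell_j(x)\,d\mu(x)=\int y\,\ell_j(y)\,d\nu(y).
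\]
By the martingale convergence theorem, $Px=\sum_j\ell_j(x)e_j$ converges $(\mu+\nu)$-almost everywhere. We put $Px=0$ elsewhere. Under either measure the vectors $Px$ and $x-Px$ are independent, and $P_\#\mu=P_\#\nu$. The covariance of $x-Px$ under $\mu$ is at most $1-\kappa$ times its covariance under $\nu$. By \eqref{eq:variance}, every martingale transport is carried by
\[
S=\{(x,y)\mid Px=Py\}.
\]

Let $(X,Y)$ have a law $\gamma\in\Gamma(\mu,\nu)$ that is carried by $S$. Choose $t\in(0,1)$ so small that $r=(1+t)/(1-t)$ satisfies $r^2(1-\kappa)\le1$. Put
\[
Y^-=2PX-Y,\qquad Y^+=PX+r(X-PX)+W,
\]
where $W$ is an independent centred Gaussian vector chosen so that $Y^+$ has law $\nu$. The vector $Y^-=PY-(Y-PY)$ has law $\nu$ as well. Since
\[
tY+tY^-+(1-t)Y^+=(1+t)X+(1-t)W,
\]
the coupling
\[
\pi=\frac{1}{1+t}\Big(t\gamma+t\Law(X,Y^-)+(1-t)\Law(X,Y^+)\Big)
\]
is a martingale transport, and $\gamma\ll\pi$.

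Now let $\gamma$ be any coupling. The two marginals of $\gamma-\gamma|_S$ have the same image under $P$. Gluing them along $P$, we extend $\gamma|_S$ to a coupling carried by $S$. Hence $\gamma(U\cap S)=0$ for every polar set $U$. By Theorem \ref{thm:kellerer}, $S$ describes the polar sets. If $T$ is invertible, then $P=0$ and $S=\Omega\times\Omega$. This proves (ii).

\textbf{Step 3. Non-closed range.}
In this case the non-zero spectrum of $T$ accumulates at zero. Choose disjoint intervals $\Delta_n\subset(0,4^{-n}]$, $n\ge1$, and unit vectors $\ell_n$ in the corresponding spectral subspaces. Put
\[
b_n=\langle T\ell_n,\ell_n\rangle>0,\qquad h_n=T\ell_n/\sqrt{b_n}.
\]
Then $\norm{h_n}\le2^{-n}$, and $\langle T\ell_n,\ell_k\rangle=0$ for $n\ne k$.

Let $X$ have law $\mu$. Let $W$ be an independent centred Gaussian vector with covariance $\ell\mapsto\langle T\ell,\ell\rangle$, and let $Y=X+W$. The law of $(X,Y)$ is a martingale transport. The variables
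\[
\xi_n=\big(\ell_n(Y)-\ell_n(X)\big)/\sqrt{b_n}
\]
are independent, standard normal and independent of $X$. They satisfy $\mathbb E\,\xi_n\ell(Y)=\langle h_n,\ell\rangle$.

Let $\gamma_s$ be the conditional law of $(X,Y)$ given $(\xi_n)=(s_n)$. Its first marginal is $\mu$. Its second marginal is Gaussian, with mean $\ell\mapsto\langle\sum_ns_nh_n,\ell\rangle$ and covariance $\mathrm{Id}-\sum_nh_n\otimes h_n$. For almost every $s$ the series $\sum_ns_nh_n$ converges in $\cH$, and $\sum_n\norm{h_n}^2\le1/3$. So this marginal is equivalent to $\nu$.

Let $S$ be a Borel set that carries all martingale transports. For almost every $s$, the sequence $s$ is unbounded and $\gamma_s$ is carried by
\[
U_s=\{(x,y)\in S\mid\ell_n(y)-\ell_n(x)=\sqrt{b_n}\,s_n\text{ for all }n\}.
\]
The set $U_s$ is not trivial, as the marginals of $\gamma_s$ are absolutely continuous with respect to $\mu$ and $\nu$. By \eqref{eq:variance}, $s_n^2\,\pi(U_s)\le1$ for every $n$ and every martingale transport $\pi$. Thus $U_s$ is polar. By Theorem \ref{thm:harnack}, no paving is the finest one. This proves (iii).
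\end{proof}

\begin{example}\label{ex:bridge}
Let $\Omega$ be a Hilbert space with an orthonormal basis $(e_n)$, and let $\cG$ consist of all continuous affine functions. Let $\mu$ and $\nu$ be the laws of
\[
\sum_n(1+n^2)^{-1/2}\zeta_ne_n\qquad\text{and}\qquad\sum_nn^{-1}\zeta_ne_n,
\]
where $\zeta_n$ are independent standard normal variables. Up to scaling, these are the Ornstein--Uhlenbeck bridge and the Brownian bridge. The two measures are equivalent, and $T$ has eigenvalues $b_n=1/(1+n^2)$. Let $X$ and $W$ be as in Step 3.

\emph{The sets $K(x)$ do not detect the polar sets.} The vector $W$ has full support, so $K(x)=\Omega$. The Gleason part, the relative interior and the quasi-relative interior of $K(x)$, which are the candidates for components discussed in \cite[Section 15]{C1}, are all equal to $\Omega$. By Theorem \ref{thm:gauss}(ii), every finite-dimensional projection of the pair has only trivial polar sets. Yet $\mu\otimes\nu$ is carried by a polar set, by Theorem \ref{thm:gauss}(i).

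\emph{The components of every paving contain a non-trivial polar set.} Both $(X,X+W)$ and $(X,X-W)$ are martingale transports. Hence $X+W/2\in I(X)$ almost surely. So, for almost every value $w$ of $W$, we have $x+w/2\in I(x)$ for $\mu$-almost every $x$. The graph of this translation is polar, as in Step 3. It is not trivial, because $\sum_nb_n<\infty$ places $w$ in the Cameron--Martin space of $\nu$.

\emph{There need not be a disintegration along the components,} in contrast with \cite[Section 13.2]{C1}. For a paving adapted to $\mu\otimes\nu$, almost every component is $\mu$-null. Reweighting finitely many coordinates of $W$ shows that $I(x)\supset x+\mathrm{span}\{e_n\}_n$ for almost every $x$. By Kolmogorov's zero--one law, a Borel function that is constant on the components is constant $\mu$-almost everywhere.
\end{example}

\section{Further research}

Theorem \ref{thm:polar}(ii) provides a single paving only for polar sets that are countable unions of closed sets. For a general Borel polar set our paving depends on the coupling against which the set is tested, and we make no claim that one paving suffices.

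For Gaussian marginals for which the range of $T$ is not closed, Theorem \ref{thm:gauss}(i) gives an explicit test only for Gaussian couplings. It would be interesting to have a comparably explicit test for all couplings.

\begin{thebibliography}{99}

\bibitem{BBST} J. Backhoff-Veraguas, M. Beiglb\"ock, W. Schachermayer and B. Tschiderer, \emph{Existence of Bass martingales and the martingale Benamou--Brenier problem in $\mathbb R^d$}, arXiv:2306.11019.

\bibitem{Bear} H. S. Bear, \emph{Lectures on Gleason parts}, Lecture Notes in Math. 121, Springer, 1970.

\bibitem{BHP} M. Beiglb\"ock, M. Hasenbichler and G. Pammer, \emph{Bass martingales need not stretch}, arXiv:2611.06758.

\bibitem{BHLP} M. Beiglb\"ock, P. Henry-Labord\`ere and F. Penkner, \emph{Model-independent bounds for option prices: a mass transport approach}, Finance Stoch. 17 (2013).

\bibitem{BJ} M. Beiglb\"ock and N. Juillet, \emph{On a problem of optimal transport under marginal martingale constraints}, Ann. Probab. 44 (2016).

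\bibitem{BNT} M. Beiglb\"ock, M. Nutz and N. Touzi, \emph{Complete duality for martingale optimal transport on the line}, Ann. Probab. 45 (2017).

\bibitem{Bog} V. I. Bogachev, \emph{Gaussian measures}, American Mathematical Society, 1998.

\bibitem{CV} C. Castaing and M. Valadier, \emph{Convex analysis and measurable multifunctions}, Lecture Notes in Math. 580, Springer, 1977.

\bibitem{C1} K. J. Ciosmak, \emph{Localisation for constrained transports I: theory}, arXiv preprint, 2023.

\bibitem{C2} K. J. Ciosmak, \emph{Localisation for constrained transports II: applications}, arXiv preprint.

\bibitem{DSR} G. Debs and J. Saint Raymond, \emph{Ensembles bor\'eliens d'unicit\'e et d'unicit\'e au sens large}, Ann. Inst. Fourier 37 (1987).

\bibitem{DM} H. De March, \emph{Quasi-sure duality for multi-dimensional martingale optimal transport}, arXiv:1805.01757.

\bibitem{DMT} H. De March and N. Touzi, \emph{Irreducible convex paving for decomposition of multidimensional martingale transport plans}, Ann. Probab. 47 (2019).

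\bibitem{Fan} K. Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. 39 (1953).

\bibitem{GKL} N. Ghoussoub, Y.-H. Kim and T. Lim, \emph{Structure of optimal martingale transport plans in general dimensions}, Ann. Probab. 47 (2019).

\bibitem{Kel} H. G. Kellerer, \emph{Duality theorems for marginal problems}, Z. Wahrsch. Verw. Gebiete 67 (1984).

\bibitem{MW} F. Mattesini and J. Wiesel, \emph{On the continuity of martingale optimal transport in higher dimensions}, arXiv:2611.16429.

\bibitem{Nik} E. M. Nikishin, \emph{Resonance theorems and superlinear operators}, Russian Math. Surveys 25 (1970).

\bibitem{OS} J. Ob\l\'oj and P. Siorpaes, \emph{Structure of martingale transports in finite dimensions}, arXiv:1702.08433.

\bibitem{Rai} J. Rainwater, \emph{A note on the preceding paper}, Duke Math. J. 36 (1969).

\bibitem{ST} W. Schachermayer and B. Tschiderer, \emph{The decomposition of stretched Brownian motion into Bass martingales}, arXiv:2406.10656.

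\bibitem{Sol} S. Solecki, \emph{Covering analytic sets by families of closed sets}, J. Symbolic Logic 59 (1994).

\bibitem{VZP} A. M. Vershik, P. B. Zatitskiy and F. V. Petrov, \emph{Virtual continuity of measurable functions and its applications}, Russian Math. Surveys 69 (2014).

\bibitem{Zaev} D. Zaev, \emph{On the Monge--Kantorovich problem with additional linear constraints}, Math. Notes 98 (2015).

\end{thebibliography}

\end{document}
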